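\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defn}{Definition}

\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Sim{sim}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\dist{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathrm{Id}}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\oo}{\mathcal O}

\title{Elementary interpolation in similarity problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the interpolation theorem of Miglioli and Schlicht for the size and the similarity number of a group of invertible elements in a $C^*$-algebra. We interpolate two unitarizers by an explicit formula and estimate the result by a spectral radius computation. No geometric property of the cone of positive invertibles is needed.

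The same estimate proves their theorem on the minimality of canonical unitarizers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we study how two quantities attached to a group $H$ of invertible operators change under conjugation. One is the uniform bound $|H|$. The other is the infimum $\Sim(H)$ of the condition numbers of the operators that conjugate $H$ to a unitary group. Comparing them is the quantitative side of the similarity problems of Dixmier and Kadison, see \cite{pisier}. Solutions of Dixmier's problem for discrete groups and of Kadison's problem were recently announced in \cite{oai1,oai2} (see also \cite{alekseev}); they play no role here.

Pisier used complex interpolation to estimate such quantities along a family of conjugates. Schlicht \cite{schlicht} gave a metric treatment of the family $s^{-t}Hs^t$, where $s$ is an optimal positive unitarizer. The interpolation theorem of Miglioli and Schlicht \cite[Theorem 4.5]{ms} extends these results: both quantities are logarithmically convex along every geodesic of the cone of positive invertibles.

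Their proof converts the two quantities into the diameter of an orbit and the distance to a fixed point set. It then uses the convexity of the distance between geodesics, quoted from Corach, Porta and Recht \cite{cpr}, to show that orbit diameters and distances to convex sets are convex functions. It also needs the convexity of the fixed point set and the minimality of geodesics.

The proof given here uses none of these facts. If $v$ unitarizes a group $K$, if $w$ unitarizes $p^{-1}Kp$ with $p$ positive, and if $v^{-1}pw=qu$ is a polar decomposition, we show that
\[
v_t=p^{-t}vq^t\quad\text{unitarizes}\quad p^{-t}Kp^t .
\]
This claim and the bounds for $\|v_t\|$ and $\|v_t^{-1}\|$ are all instances of one classical inequality of Heinz, whose proof takes three lines and is included. That this kind of inequality underlies the curvature of the cone was shown by Andruchow, Corach and Stojanoff \cite{acs2}. Our contribution is to apply it directly to the unitarizers.

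Section 2 fixes the notation and proves the inequality. Section 3 translates distances into norms; it is needed only because some of the statements in \cite{ms} are phrased metrically. Section 4 contains the interpolation theorem, proved from the spectral radius formula and the continuous functional calculus alone.

In Section 5, we use the same inequality to prove the other result announced in the abstract of \cite{ms}, on the minimality of canonical unitarizers.

\section{Preliminaries}

\subsection{Positive invertibles and unitarizers}

In this subsection, we collect the definitions. Let $B$ be a unital $C^*$-algebra with self-adjoint part $B_s$. We write $G$, $U$ and $P$ for its invertible, unitary and positive invertible elements. Each $g\in G$ has the polar decomposition $g=(gg^*)^{1/2}u$ with $u\in U$. For $a,b\in P$ put
\[
d(a,b)=\left\|\log\left(a^{-1/2}ba^{-1/2}\right)\right\|,\qquad
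\gamma_{a,b}(t)=a^{1/2}\left(a^{-1/2}ba^{-1/2}\right)^ta^{1/2}.
\]
These are the usual metric and geodesics of $P$, but we use only the two formulas. For $g\in G$ put $\kappa(g)=\|g\|\|g^{-1}\|$.

\begin{defn}
Let $H<G$ be a subgroup. Its \textbf{size} is $|H|=\sup_{h\in H}\|h\|$. An element $v\in G$ is a \textbf{unitarizer} of $H$ if $v^{-1}Hv\subseteq U$, and $H$ is \textbf{unitarizable} if it has one. The \textbf{similarity number} of $H$ is
\[
\Sim(H)=\inf\{\kappa(v):v\text{ is a unitarizer of }H\}.
\]
For the action $h\cdot a=hah^*$ of $H$ on $P$, we write $\oo_H(a)$ for the \textbf{orbit} of $a$ and $P^H$ for the \textbf{fixed point set}.
\end{defn}

We write $\Sim_B$ and $P_B$ when the algebra has to be specified. Conjugating $H$ by a unitary changes neither $|H|$ nor $\Sim(H)$.

A group $L<G$ consists of unitaries if and only if $|L|\leq1$. Indeed, if $h$ and $h^{-1}$ are contractions, then $hh^*\leq\id$ and $(hh^*)^{-1}\leq\id$, so $hh^*=\id$.

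\subsection{The Heinz inequality}

The next lemma goes back to Heinz \cite{heinz} and Kato \cite{kato}. The argument by spectral radii and midpoints is also classical; Pedersen \cite{pedersen} used it to prove the L\"owner--Heinz inequality.

\begin{lem}\label{heinz}
For $p,q\in P$, $x\in B$ and $t\in[0,1]$,
\[
\|p^{-t}xq^t\|\leq\|x\|^{1-t}\,\|p^{-1}xq\|^t .
\]
\end{lem}

\begin{proof}
Assume $x\neq0$ and put $x_t=p^{-t}xq^t$ for $t\in\mathbb R$. For real $\delta$, the element $x_{t-\delta}^*x_{t+\delta}=q^{-\delta}(x_t^*x_t)q^{\delta}$ is similar to $x_t^*x_t$, so its spectral radius is $\|x_t\|^2$. Hence $\|x_t\|^2\leq\|x_{t-\delta}\|\|x_{t+\delta}\|$. The continuous function $t\mapsto\log\|x_t\|$ is thus midpoint convex, and therefore convex.
\end{proof}

\section{Metric formulas for the similarity number and the size}

In this section, we express distances through norms. Taking $f\in H$ in the next proposition gives \cite[Theorem 3.5]{ms}, and the scaling in the proof is the one used there.

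\begin{prop}\label{metric}
For $f,g\in G$,
\begin{equation}\label{dnorm}
d(ff^*,gg^*)=2\log\max\{\|f^{-1}g\|,\|g^{-1}f\|\}\geq\log\kappa(f^{-1}g).
\end{equation}
For every subgroup $H<G$, with the convention $\inf\emptyset=\infty$,
\[
\dist(ff^*,P^H)=\log\Sim(f^{-1}Hf),\qquad \diam\oo_H(ff^*)=2\log|f^{-1}Hf| .
\]
\end{prop}

\begin{proof}
Write $f=(ff^*)^{1/2}u$ and put $x=uf^{-1}g$. Then
\[
d(ff^*,gg^*)=\|\log(xx^*)\|=\log\max\{\|x\|^2,\|x^{-1}\|^2\},
\]
which gives \eqref{dnorm}. Multiplying $g$ by a suitable positive scalar makes the two norms equal, and then the inequality in \eqref{dnorm} is an equality.

Now $g^{-1}hg$ is unitary if and only if $hgg^*h^*=gg^*$. So $P^H$ consists of the elements $gg^*$ with $g$ a unitarizer of $H$, and the corresponding elements $f^{-1}g$ are exactly the unitarizers of $f^{-1}Hf$. Positive multiples of unitarizers are unitarizers, so the infimum over $g$ in \eqref{dnorm} gives the distance formula. For the diameter, apply \eqref{dnorm} to $hf$ and $kf$ and take the supremum over $h,k\in H$.
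\end{proof}

\section{Direct interpolation of the similarity number and the size}

This section proves \cite[Theorem 4.5]{ms}. The lower bound in (iii) is obtained by composing unitarizers, as in \cite[Lemma 2.3]{schlicht}.

\begin{thm}\label{main}
Let $H<G$ satisfy $|H|<\infty$ and let $r,s\in P$. For $t\in[0,1]$ put $\gamma_t=\gamma_{r^2,s^2}(t)$ and $H_t=\gamma_t^{-1/2}H\gamma_t^{1/2}$. Then:
\begin{itemize}
\item[(i)] $|H_t|\leq|r^{-1}Hr|^{1-t}\,|s^{-1}Hs|^t$.
\item[(ii)] For unitarizable $H$, we have $\Sim(H_t)\leq\Sim(r^{-1}Hr)^{1-t}\,\Sim(s^{-1}Hs)^t$.
\item[(iii)] Suppose that $r=\id$ and that $s$ is a unitarizer of $H$ with $d(\id,s^2)=\dist(\id,P^H)$. Then $H_t=s^{-t}Hs^t$ and
\[
|H_t|\leq|H|^{1-t},\qquad \Sim(H_t)=\Sim(H)^{1-t}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Put $p=(r^{-1}s^2r^{-1})^{1/2}$, $K=r^{-1}Hr$ and $K_t=p^{-t}Kp^t$. Since $\gamma_t=(rp^t)(rp^t)^*$, we have $rp^t=\gamma_t^{1/2}u_t$ with $u_t\in U$, and so $K_t=u_t^*H_tu_t$. As $H_0=r^{-1}Hr$ and $H_1=s^{-1}Hs$, it suffices in (i) and (ii) to compare $K_t$ with $K_0$ and $K_1$.

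\smallskip
(i) Lemma \ref{heinz} with $q=p$ and $x\in K$ gives
\begin{equation}\label{size}
|p^{-t}Kp^t|\leq|K|^{1-t}\,|p^{-1}Kp|^t .
\end{equation}

(ii) Let $v$ and $w$ be unitarizers of $K_0$ and $K_1$. Write $v^{-1}pw=qu$ with $q\in P$ and $u\in U$, and put
\[
v_t=p^{-t}vq^t,\qquad\text{so that}\qquad v_0=v,\quad v_1=wu^* .
\]
The group $v_t^{-1}K_tv_t=q^{-t}(v^{-1}Kv)q^t$ is unitary for $t=0$ and for $t=1$. By \eqref{size}, with $q$ and $v^{-1}Kv$ in place of $p$ and $K$, it has size at most $1$ for all $t\in[0,1]$. Thus $v_t$ unitarizes $K_t$. Lemma \ref{heinz}, applied to $v_t$ and to $v_t^{-1}=q^{-t}v^{-1}p^t$, gives
\[
\Sim(K_t)\leq\kappa(v_t)\leq\kappa(v)^{1-t}\kappa(w)^t .
\]
Now take the infimum over $v$ and $w$.

\smallskip
(iii) Here $\gamma_t=s^{2t}$ and $H_1\subseteq U$, so (i) and (ii) give $|H_t|\leq|H|^{1-t}$ and $\Sim(H_t)\leq\Sim(H)^{1-t}$. By Proposition \ref{metric}, $\log\kappa(s)\leq d(\id,s^2)=\log\Sim(H)$. If $w$ unitarizes $H_t$, then $s^tw$ unitarizes $H$, whence
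\[
\Sim(H)\leq\kappa(s^tw)\leq\kappa(s)^t\kappa(w)\leq\Sim(H)^t\kappa(w).
\]
Therefore $\Sim(H_t)\geq\Sim(H)^{1-t}$.
\end{proof}

\begin{rem}
The element $v_t$ replaces the geodesic between two fixed points used in \cite{ms}. The group structure enters (i) and (ii) only to identify ``unitary'' with ``of size at most $1$''. So the same proof applies to any bounded subset $S\subseteq B$ that is jointly similar to a set of contractions, with $\Sim(S)=\inf\{\kappa(v):|v^{-1}Sv|\leq1\}$.
\end{rem}

\section{Minimality of canonical unitarizers}

Andruchow, Corach and Stojanoff \cite{acs1} asked whether a certain canonical unitarizer of a representation realizes its completely bounded norm. A partial answer is given in \cite[Theorem 5.3]{ms} by means of a nearest point theorem of Conde and Larotonda \cite{cl}. In this section, we obtain it from Lemma \ref{heinz} instead.

We first recall the construction. Let $A$ be a unital $C^*$-algebra, let $B\subseteq\BH$ be a $C^*$-algebra containing $\id$, and let $\pi_0:A\to B$ be a unital $*$-homomorphism. Fix a conditional expectation $E_0:B\to\pi_0(A)'\cap B$. Let $\pi_1=\Ad_g\circ\pi_0$, where $g\in G$ and $\Ad_g(x)=gxg^{-1}$.

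By a theorem of Porta and Recht \cite{pr}, there is a unique factorization $g=ue^Ze^W$ with $u\in U$, $Z\in B_s\cap\ker E_0$ and $W\in\pi_0(A)'\cap B_s$. Put
\[
\rho=\Ad_u\circ\pi_0,\qquad X=uZu^*,\qquad E=\Ad_u\circ E_0\circ\Ad_{u^*}.
\]
Then $E$ is a conditional expectation onto $\rho(A)'\cap B$, and
\[
\pi_1=\Ad_{e^X}\circ\rho,\qquad E(X)=0,\qquad\|\I-E\|=\|\I-E_0\| .
\]
The canonical unitarizer is $e^X$. The factorization serves only to define it.

As in \cite{ms}, the link with the completely bounded norm is Haagerup's theorem \cite[Theorem 1.10]{haag}, see also \cite[Chapter 9]{paulsen}. It says that if a unital homomorphism $\pi:A\to\BH$ is similar to a $*$-homomorphism, then $\|\pi\|_{c.b.}$ is the infimum of $\kappa(v)$ over the invertible $v\in\BH$ for which $\Ad_{v^{-1}}\circ\pi$ is a $*$-homomorphism. Since $A$ is spanned by its unitary group $U_A$, this means that
\begin{equation}\label{cb}
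\|\pi\|_{c.b.}=\Sim_{\BH}(\pi(U_A)).
\end{equation}

The next lemma is the exponential metric increasing property of \cite{cpr2}, for which we include a proof.

\begin{lem}\label{emi}
For all $S,T\in B_s$ we have $d(e^{-2S},e^{2T})\geq2\|S+T\|$.
\end{lem}

\begin{proof}
For $t\in(0,1]$, Lemma \ref{heinz} with $x=\id$ gives $\|e^{tS}e^{tT}\|\leq\|e^Se^T\|^t$ and $\|e^{-tT}e^{-tS}\|\leq\|e^{-T}e^{-S}\|^t$. By \eqref{dnorm},
\[
t\,d(e^{-2S},e^{2T})\geq d(e^{-2tS},e^{2tT})=\left\|\log\left(e^{tS}e^{2tT}e^{tS}\right)\right\|=2t\|S+T\|+O(t^2).
\]
Divide by $t$ and let $t\to0$.
\end{proof}

In \cite{ms}, the hypothesis of the next theorem is imposed on all unitarizable subgroups of $G$. It is needed for only one of them.

\begin{thm}\label{minimal}
Suppose that $\Sim_B(\pi_1(U_A))=\Sim_{\BH}(\pi_1(U_A))$. Then
\[
\log\|\pi_1\|_{c.b.}=\dist\left(e^{-2X},P_B^{\rho(U_A)}\right)=\dist\left(e^{-2X},\exp(\rho(U_A)'\cap\BH_s)\right).
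\]
If moreover $\|\I-E_0\|=1$, then $\|e^X\|\|e^{-X}\|=\|\pi_1\|_{c.b.}$.
\end{thm}

\begin{proof}
The group $L=\rho(U_A)$ is unitary, so it fixes a positive invertible $a$ exactly when it commutes with $a$, that is, with $\log a$. Hence $P_B^L=\exp(L'\cap B_s)$, and likewise in $\BH$. Since $\pi_1(U_A)=e^XLe^{-X}$, both distance formulas follow from \eqref{cb} and Proposition \ref{metric} with $f=e^{-X}$, applied in $B$ and in $\BH$.

Now let $\|\I-E_0\|=1$. For $Y\in L'\cap B_s$ we have $(\I-E)(X+Y)=X$, so Lemma \ref{emi} gives
\[
d(e^{-2X},e^{2Y})\geq2\|X+Y\|\geq2\|X\|\geq\log\kappa(e^X).
\]
The infimum over $Y$ yields $\|\pi_1\|_{c.b.}\geq\kappa(e^X)$. The reverse inequality follows from \eqref{cb}, because $e^X$ unitarizes $\pi_1(U_A)$.
\end{proof}

\end{document}
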